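\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\BGp}{BG^{\wedge}_{p}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title[Transcendental loop space homology]{Transcendental loop space homology for $p$-completed classifying spaces}
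\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mod $p$ cohomology of a finite group $G$ is finitely generated and has a rational Poincar\'e series. We show that both properties fail for the homology of the loop space of $\BGp$. Finite generation fails at every prime, and at every sufficiently large prime the Poincar\'e series can be transcendental. The groups are metabelian with abelian Sylow $p$-subgroups. The same construction gives abelian quotient singularities with transcendental Poincar\'e series.
\end{abstract}

\maketitle

\section{Introduction}

Stably, the $p$-completed classifying space of a finite group $G$ is governed by a finite amount of algebra. The Segal conjecture computes stable maps in terms of bisets, and Reeh, Schlank and Stapleton \cite{RSS} express the $p$-completion functor itself in these terms. Unstably, $p$-completion replaces $G$ by the loop space $\Omega\BGp$, and it replaces the group algebra by the Pontryagin algebra
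\[
H_*(\Omega\BGp;\F_p),\qquad\text{with Poincar\'e series}\qquad P_G(t)=\sum_{n\ge0}\dim H_n(\Omega\BGp;\F_p)\,t^n.
\]

The study of this algebra was begun by Cohen and Levi \cite{Levi1,CL}. Levi showed that it need not have polynomial growth, and that otherwise its growth is at least semi-exponential \cite{Levi2,Levi3}. Benson \cite{Benson} described it in terms of modular representations. If $1-e$ is a primitive idempotent of $\F_pG$ belonging to the trivial module, then
\[
H_n(\Omega\BGp;\F_p)\cong\Tor_{n-1}^{e\F_pGe}(\F_pGe,e\F_pG)\qquad(n\geq2).
\]
In the analogy between cochains on $BG$ and local rings developed in \cite{BGS}, it plays the role of the Ext algebra of the residue field.

The basic finiteness questions are whether this algebra is finitely generated and whether $P_G(t)$ is rational. For finite complexes and for local rings the second question is the Serre--Kaplansky problem, which Anick \cite{Anick} answered in the negative. To our knowledge both questions have remained open for finite groups. We answer them here. Let
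\[
N(u,v)=\sum_{d\ge1}\frac{\varphi(d)}{d}\log\frac{1}{1-u^d-v^d}
\]
be P\'olya's generating function for nonempty necklaces with beads of two colors.

\begin{theorem}\label{mainone} (Theorem \ref{mainthm})
For every prime $p$ there is a finite group $G=P\rtimes T$, with $P$ an abelian $p$-group and $T$ an abelian $p'$-group, that has the following properties.
\begin{itemize}
\item[(i)] The algebra $H_*(\Omega\BGp;\F_p)$ is not finitely generated. The number of generators needed in degrees at most $n$ grows exponentially with $n$.
\item[(ii)] If $p$ is sufficiently large, then $P$ is elementary abelian and
\[
1/P_G(t)=u(t)+v(t)\,N(t^a,t^b)
\]
for positive integers $a,b$ and rational functions $u$ and $v\neq0$. In particular, $P_G(t)$ is transcendental over $\Q(t)$.
\end{itemize}
\end{theorem}

The fusion in these groups is very simple: the characteristic idempotent is the average over $T$. In part (ii), $G$ is just the kernel of a homomorphism
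\[
(\F_p\rtimes\F_p^\times)^r\longrightarrow\F_p^\times.
\]
We do not prove (ii) for small primes. The lower bound on $p$ comes from a compactness argument and we have not made it explicit.

The proof passes through commutative algebra, where it gives a further result.

\begin{theorem}\label{maintwo} (Theorem \ref{toricthm})
Over any field $k$ there is a normal simplicial affine semigroup ring $S$ such that $\sum_s\dim\Tor^S_s(k,k)z^s$ is transcendental. If $k$ is algebraically closed, $S$ may be taken to be the ring of invariants of a finite abelian group of order invertible in $k$.
\end{theorem}

The closest earlier example that we know is the toric ring of Roos and Sturmfels \cite{RS}, which is not normal. Two ideas from the literature on the Serre--Kaplansky problem enter the proof. The use of modules over a tensor product of two free algebras goes back to Lemaire \cite{Lemaire}, Anick \cite{Anick}, and L\"ofwall and Roos \cite{LR}. The trivial extension of such an example by its dual was studied by B\o gvad \cite{Bogvad}. The main new point is that a finite group can be made to carry one of these rings while all of the rest of its cochain algebra is kept under exact control.

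\subsection*{Outline}
Section \ref{secPrelim} collects what we need about Ext algebras. In Section \ref{secFormula} we define the groups and express their loop space homology in terms of a ring $R_c$ that records carries in addition modulo $m$. In Section \ref{secNecklace} we build a ring whose syzygies are indexed by necklaces. In Section \ref{secCarries} we realize that ring by carries and prove the theorems. Appendix \ref{secConvex} contains a convexity check.

\section{Preliminaries}\label{secPrelim}

Throughout, $k$ is a field. We write $H_V(t)$ for the Hilbert series of a graded vector space $V$. We say that $V$ \emph{grows exponentially} if $\dim V_{\le n}\ge C^n$ for some $C>1$ and all large $n$. The indecomposables of a connected algebra $E$ are denoted $QE$.

\subsection{Cochains and loop spaces}

Call an augmented dg algebra $\cB$ \emph{simply connected} if the cohomology of its augmentation ideal has finite type and lies in degrees at least $2$. Put
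\[
E(\cB)=\Ext_{\cB}(k,k).
\]
This is a connected graded algebra, dual to $H^*(k\otimes_{\cB}k)$, where tensor products over dg algebras are derived. If $\cB$ is an augmented $E_\infty$-algebra, then $H^*(k\otimes_{\cB}k)$ is a commutative Hopf algebra and $E(\cB)$ is a cocommutative one.

Suppose that $k$ has characteristic $p$ and that the finite group $G$ has no quotient of order $p$. Then $\BGp$ is simply connected, has finite homotopy groups, and has the mod $p$ cohomology of $BG$ \cite[VII.4.3]{BK}. The theorems of Adams and Eilenberg--Moore therefore give an isomorphism of algebras
\begin{equation}\label{eqEM}
H_*(\Omega\BGp;k)\cong E(C^*(BG;k))\cong E(\REnd_{kG}(k)).
\end{equation}

\begin{lemma}\label{lemGrowth}
Let $k\to E'\to E\to E''\to k$ be an extension of connected cocommutative Hopf algebras of finite type. If $E''$ has polynomial growth and $QE'$ grows exponentially, then $QE$ grows exponentially.
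\end{lemma}

\begin{proof}
The Cartan--Eilenberg spectral sequence gives an exact sequence
\[
\Tor_2^{E''}(k,k)\to k\otimes_{E''}QE'\to QE.
\]
The first term is a subquotient of $E''\otimes E''$. With $f(n)=\dim E''_{\le n}$ it follows that $\dim(QE')_{\le n}\le f(n)\bigl(f(n)^2+\dim(QE)_{\le n}\bigr)$.
\end{proof}

\subsection{Trivial extensions}

Let $B$ be a finite-dimensional connected commutative algebra in even degrees, with augmentation ideal $B_+$, and let $M$ be a finite-dimensional graded module. Set
\[
P^B_M(z,t)=\sum_{s,d}\dim\Tor^B_s(M,k)_d\,z^st^d,\qquad P_B=P^B_k.
\]
We use the same two variables for Hilbert series of subquotients of Ext modules. Regarding $B$ as a dg algebra, we have $H_{E(B)}(t)=P_B(t^{-1},t)$. For $M$ in positive even degrees, $B\ltimes M$ denotes the algebra $B\oplus M$ with $M^2=0$.

\begin{lemma}\label{lemGulliksen}
Let $A=B\ltimes M$.
\begin{itemize}
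\item[(a)] We have $1/P_A=1/P_B-zP^B_M/P_B$.
\item[(b)] The algebra $E(A)$ is a free right $E(B)$-module.
\item[(c)] Up to a shift, $QE(A)$ surjects onto $k\otimes_{E(B)}\Ext_B(M,k)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is Gulliksen's formula \cite{Gulliksen}, and it respects any additional grading. Since $B$ is a retract of $A$, the algebra $E(B)$ is a Hopf subalgebra of $E(A)$. So (b) follows from the freeness theorem of Milnor and Moore \cite{MM}.

For (c), grade $A$ by the number of factors from $M$. Let $\Omega$ be the cobar complex of $B$. The part $E^{(1)}$ of $E(A)$ in this new degree $1$ is the homology of $\Omega\otimes M^*\otimes\Omega$. Filtering by the internal degree of the last factor gives a spectral sequence from $\Ext_B(M,k)\otimes E(B)$ to $E^{(1)}$, which collapses by (a). The edge map $E^{(1)}\to\Ext_B(M,k)$ is thus surjective. It is left $E(B)$-linear and kills $E^{(1)}E(B)_+$, which proves (c).
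\end{proof}

Suppose that $0\to M''\to M\to M'\to0$ is exact and that $B_+$ annihilates $M'$ and $M''$. Choose minimal generators $\tau$ of $B_+$, with dual classes $X_\tau\in\Ext^1_B(k,k)$. Up to sign, the connecting map for $\Ext_B(-,k)$ is
\[
\partial\colon E(B)\otimes(M'')^*\to E(B)\otimes(M')^*,\qquad \xi\otimes\phi\mapsto\sum_\tau\xi X_\tau\otimes\phi(\tau\cdot-).
\]
Hence $\Ext_B(M,k)$ surjects onto the left $E(B)$-module $\ker\partial$, and
\begin{equation}\label{eqTwoStep}
P^B_M=(H_{M'}-zH_{M''})P_B+(1+z)H_{\ker\partial}.
\end{equation}

\subsection{Tensor products}\label{secTensor}

By Kadeishvili's theorem \cite{Kad}, a nonunital dg algebra is $A_\infty$-quasi-isomorphic to its cohomology, equipped with operations $\mu_n$ of degree $2-n$ for $n\ge2$. Here $\mu_2$ is the induced product. Diagonals of the associahedra and multiplihedra define tensor products of nonunital $A_\infty$-algebras and $A_\infty$-morphisms \cite{SU,LM}. These extend the tensor product of dg algebras and preserve quasi-isomorphisms. All of this respects auxiliary gradings.

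We need just one feature of the formulas. A planar rooted tree with $n$ leaves defines an $n$-ary operation by composing the $\mu_j$ at its vertices. Its \emph{excess} is the sum of $j-2$ over the vertices, which is minus the degree of the operation. On a tensor product of $r$ factors, $\mu_2$ is the usual product. The operation $\mu_n$ is a linear combination of tensor products of $r$ tree operations, and for degree reasons their excesses add up to $n-2$.

\begin{lemma}\label{lemHopf}
Let $B$ be as above, and let $\Theta$ be a graded cocommutative Hopf algebra that is bounded below and of finite type. Assume that $B_+\otimes\Theta$ lies in degrees at least $2$, and put $B'=k\oplus(B_+\otimes\Theta)$. Then $E(B)$ is a retract of $E(B')$, and
\[
1/H_{E(B')}=1+H_\Theta\cdot(1/H_{E(B)}-1).
\]
\end{lemma}

\begin{proof}
The unit and counit of $\Theta$ make $B$ a retract of $B'$. The bar complex of $B'$ has terms $B_+^{\otimes s}\otimes\Theta^{\otimes s}$. Apply to $\Theta^{\otimes s}$ the automorphism which for a group would be
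\[
(g_1,\dots,g_s)\mapsto(g_1,\ g_1g_2,\ \dots,\ g_1\cdots g_s).
\]
Multiplication of the factors $i$ and $i+1$ becomes the counit on the factor $i$. Now split each of the first $s-1$ factors as $k\oplus\overline\Theta$. The $i$th face vanishes on $\overline\Theta$ and deletes $k$. If $\overline{\mathrm{Bar}}$ denotes the part of the bar complex of positive length, we obtain
\[
\overline{\mathrm{Bar}}(B')\cong\bigoplus_{j\ge1}\overline{\mathrm{Bar}}(B)^{\otimes j}\otimes\overline\Theta^{\otimes(j-1)}\otimes\Theta.
\]
With $h=H_{E(B)}-1$, this gives $H_{E(B')}-1=H_\Theta h/(1-(H_\Theta-1)h)$, which rearranges to the formula.
\end{proof}

\section{A formula for loop space homology}\label{secFormula}

\subsection{The groups and the rings}

Let $m\ge3$ and let $c=(c_1,\dots,c_r)$ be a sequence of units of $\Z/m$, with $r\ge2$. For $a\in\Z/m$ let $\langle a\rangle\in\{0,\dots,m-1\}$ be its representative.

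\begin{definition}
Let $S_c\subset k[y_1,\dots,y_r]$, with $|y_i|=2$, be spanned by the monomials whose exponent vector is a multiple of $c$ modulo $m$. Let
\[
R_c=S_c/(y_1^m,\dots,y_r^m),
\]
and let $I_c$ be the augmentation ideal of $R_c$.
\end{definition}

The ideal $I_c$ has a basis $y^{[a]}=\prod_iy_i^{\langle ac_i\rangle}$, indexed by the nonzero $a\in\Z/m$. The product $y^{[a]}y^{[a']}$ is $y^{[a+a']}$ if there is no carry, meaning that
\[
\langle ac_i\rangle+\langle a'c_i\rangle<m\quad\text{for all }i.
\]
Otherwise it is zero.

For the rest of this section $q=p^f\geq4$, $m=q-1$ and $k=\F_q$. The group $k^\times$ acts on the truncated Witt vectors $O=W(\F_q)/q$ by Teichm\"uller multiplication. Define
\[
T=\Bigl\{(t_i)\in(k^\times)^r\ \Big|\ \prod_it_i^{c_i}=1\Bigr\},\qquad G=G_c=O^r\rtimes T.
\]
The group $T$ surjects onto each factor $k^\times$, so $G$ has no quotient of order $p$.

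Give $k[X]/(X^q)$ the Hopf algebra structure with $X$ primitive, and let $k^\times$ act by scaling $X$. Then
\[
\cC=\REnd_{k[X]/(X^q)}(k)
\]
is an augmented $E_\infty$-algebra with an action of $k^\times$. We say that a class has \emph{weight} $j\in\Z/m$ if $t$ acts on it by $t^{-j}$. We have $H^*\cC=\bigwedge(x)\otimes k[y]$ with $|x|=1$ and $|y|=2$. The weight of $x$ is $1$ and the weight of $y$ is $q\equiv1$. Put
\[
\cA=(\cC^{\otimes r})^T.
\]
The $T$-invariant weights are the multiples of $c$. Each of them is either zero or nonzero in every coordinate. In particular, $\cA$ is simply connected.

\begin{lemma}\label{lemRetract}
The algebra $E(\cA)$ is a retract of $H_*(\Omega\BGp;k)$. If $q=p$, the two are isomorphic.
\end{lemma}

\begin{proof}
Let $J$ be the augmentation ideal of $kO$. As a representation of $k^\times$, the space $J/J^2=k\otimes_{\F_p}\F_q$ is the sum of the characters $t\mapsto t^{p^j}$ for $0\le j<f$. Lift a basis of eigenvectors to eigenvectors $X_j\in J$. Every element of $J$ has zero $q$th power, so counting dimensions gives
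\[
kO\cong k[X_0,\dots,X_{f-1}]/(X_0^q,\dots,X_{f-1}^q).
\]
Thus $(k[X_0]/(X_0^q))^{\otimes r}\rtimes T$ is a retract of $kG$ as an augmented algebra, and it is all of $kG$ if $f=1$. The derived endomorphism algebra of its trivial module is $\cA$. Now apply \eqref{eqEM}.
\end{proof}

\subsection{The fiber}

Let $\cC_0$ be the weight zero part of $\cC$. Its cohomology is $\bigwedge(\eta)\otimes k[y^m]$ with $\eta=xy^{m-1}$. Put
\[
\cW=k\otimes_{\cC_0}\cC,\qquad \cD=k\otimes_{\cC_0^{\otimes r}}\cA=(\cW^{\otimes r})^T.
\]
The algebra $\cD$ plays the role of cochains on the fiber of the map from $\BGp$ to the $p$-completed classifying space of $(\F_p\rtimes\F_p^\times)^r$. Let
\[
\Theta_1=\textstyle\bigwedge(\delta)\otimes\Gamma[\gamma],\qquad|\delta|=-1,\quad|\gamma|=2m-2,
\]
be the tensor product of an exterior and a divided power Hopf algebra, placed in weight zero.

\begin{lemma}\label{lemW}
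The cohomology of the augmentation ideal $\overline{\cW}$ is $\bigl((y)/(y^m)\bigr)\otimes\Theta_1$ as a nonunital algebra with weights.
\end{lemma}

\begin{proof}
The bar spectral sequence for $\cW$ is multiplicative and preserves weights. Its $E_2$-term $\Tor^{H^*\cC_0}(k,H^*\cC)$ is the homology of the dg algebra
\[
\textstyle\bigwedge(x)\otimes k[y]/(y^m)\otimes\Gamma[\gamma],\qquad d\gamma_n=xy^{m-1}\gamma_{n-1}.
\]
In weight zero this homology is $k$. In weight $j$, for $0<j<m$, it has as a basis the classes $y^j\gamma_n$ and $y^j\delta\gamma_n:=xy^{j-1}\gamma_n$. They have filtration $n$, and their degrees are $2j+n(2m-2)$ and one less. So $E_2$ is the asserted algebra.

Within a weight, a class of lower filtration has lower degree. Hence there are no differentials, and each basis element lifts uniquely to $H^*\cW$. Consider a product of two basis elements of weights $j,j'$ and filtrations $n,n'$. It has filtration at most $n+n'$ and degree at least
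\[
2(j+j')-2+(n+n')(2m-2).
\]
If $j+j'<m$, every class of this weight and of filtration less than $n+n'$ has smaller degree, because $m\ge3$. If $j+j'\ge m$, the same holds for every class of filtration at most $n+n'$. There are therefore no multiplicative extensions.
\end{proof}

It follows that $H^*\cD=k\oplus(I_c\otimes\Theta)$, where $\Theta=\Theta_1^{\otimes r}$. The second summand lies in degrees at least $r$.

\begin{lemma}\label{lemExtension}
There is an extension of Hopf algebras
\[
k\to E(\cD)\to E(\cA)\to E(\cC_0)^{\otimes r}\to k,
\]
and $H_{E(\cC_0)}(t)=(1+t^{2m-1})/(1-t^{2m-2})$.
\end{lemma}

\begin{proof}
Write $H=H^*(k\otimes_{\cA}k)$ and $H_0=H^*(k\otimes_{\cC_0}k)$. Augmenting all factors except the $i$th defines a map $\cA\to\cC_0$. It is the identity on the $i$th copy of $\cC_0$ and is trivial on the others. Using these maps and the iterated coproduct of $H$, we get a composite
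\[
H_0^{\otimes r}\to H\to H^{\otimes r}\to H_0^{\otimes r}
\]
that is the identity. So $H_0^{\otimes r}$ is a Hopf subalgebra of $H$, and $H$ is free over it \cite{MM}. The functor $\cB\mapsto k\otimes_{\cB}k$ preserves pushouts of augmented $E_\infty$-algebras. Hence $H^*(k\otimes_{\cD}k)=k\otimes_{H_0^{\otimes r}}H$, and dualizing gives the extension.

The $E_2$-term of the bar spectral sequence for $H_0$ is $\Gamma[\gamma]$ tensored with an exterior algebra on a class of degree $2m-1$ and filtration $1$. Lower filtration again means lower degree, so the spectral sequence collapses.
\end{proof}

\subsection{The formula}

We have no description of the higher products on $H^*\cW$. They disappear from $\cD$ once the entries of $c$ are repeated often enough.

\begin{proposition}\label{propFormal}
Assume that $I_c^3=0$ and that each entry of $c$ occurs at least $4m$ times. Then $\cD$ is formal as an augmented dg algebra.
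\end{proposition}

\begin{proof}
Since $H^*\overline{\cW}$ vanishes in weight zero, the inclusion $k\oplus(\overline{\cW}^{\otimes r})^T\to\cD$ is a quasi-isomorphism. Replace $\overline{\cW}$ by its cohomology with a minimal $A_\infty$-structure. By Section \ref{secTensor} it is enough to show that $\mu_n$ vanishes on $((H^*\overline{\cW})^{\otimes r})^T$ for $n\ge3$.

Take inputs of weights $a_1c,\dots,a_nc$, where each $a_j\neq0$. Suppose that some tensor product of tree operations occurring in $\mu_n$ is nonzero on them. Since $I_c^3=0$, there is an index $i$ with
\[
\langle a_1c_i\rangle+\dots+\langle a_nc_i\rangle\ge m,
\]
and hence there are at least $4m$ such indices. Fix one, and let $\varepsilon$ be the excess of the tree in that factor. The ordinary product of the inputs vanishes in that factor by Lemma \ref{lemW}, so $\varepsilon\ge1$.

The nonbinary vertices of this tree have at most $3\varepsilon$ inputs in total. Any product of $m$ elements of $H^*\overline{\cW}$ is zero, so a connected subtree with only binary vertices has at most $m-1$ inputs. Each leaf is an input of such a subtree, possibly a trivial one, whose output is the root or an input of a nonbinary vertex. Thus
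\[
n\le(m-1)(3\varepsilon+1)\le4m\varepsilon.
\]
Summing over $4m$ indices shows that the total excess is at least $n$. But it equals $n-2$, a contradiction.
\end{proof}

\begin{theorem}\label{thmFormula}
Assume the hypotheses of Proposition \ref{propFormal}.
\begin{itemize}
\item[(a)] If $QE(R_c)$ grows exponentially, then so does $QH_*(\Omega\BGp;\F_p)$.
\item[(b)] If $q=p$, then
\[
\frac1{P_G(t)}=\Bigl(\frac{1-t^{2m-2}}{1+t^{2m-1}}\Bigr)^r+\Bigl(\frac{1+t^{-1}}{1+t^{2m-1}}\Bigr)^r\Bigl(\frac1{P_{R_c}(t^{-1},t)}-1\Bigr).
\]
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition \ref{propFormal}, $E(\cD)=E(k\oplus(I_c\otimes\Theta))$. Lemma \ref{lemHopf} shows that $E(R_c)$ is a retract of this algebra. Part (a) now follows from Lemmas \ref{lemExtension}, \ref{lemGrowth} and \ref{lemRetract}, since extension of scalars does not change the dimension of the indecomposables. For (b), Lemmas \ref{lemRetract} and \ref{lemExtension} give $P_G=H_{E(\cC_0)}^r\,H_{E(\cD)}$. Apply Lemma \ref{lemHopf} with $H_\Theta=(1+t^{-1})^r/(1-t^{2m-2})^r$.
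\end{proof}

\begin{example}
The case $p=3$, $c=(1,1)$ lies outside our hypotheses, but it offers a check on the formula. Here $G=(\Z/3)^2\rtimes\Z/2$ and $1/P_{R_c}(t^{-1},t)=1-t^3$. The formula returns
\[
\frac{(1-t+t^2)^2}{1-3t+t^2}=1+t+5t^2+12t^3+\cdots.
\]
The cohomology of $G$ has dimensions $1,4,3,0$ in degrees $2,3,4,5$, with no nonzero products in that range. Its bar complex begins with the same four terms.
\end{example}

\section{A ring that counts necklaces}\label{secNecklace}

In this section $k$ is any field.

\subsection{Convex configurations}

\begin{definition}\label{defConvex}
Let $L$ be a lattice with a homomorphism $\deg\colon L\to\Z$. Let $\Sigma_1\subset L$ be a finite set of elements of degree $1$, and let $\Sigma_2\subseteq\Sigma_1+\Sigma_1$. We call this a \emph{convex configuration} if
\begin{itemize}
\item[(C1)] $\conv(\Sigma_1)\cap L=\Sigma_1$;
\item[(C2)] $\conv(\Sigma_2)\cap(\Sigma_1+\Sigma_1)=\Sigma_2$;
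\item[(C3)] for every $\sigma\in\Sigma_1$ we have $2\sigma\notin\Sigma_2$, but $\sigma+\tau\in\Sigma_2$ for some $\tau\in\Sigma_1$.
\end{itemize}
Its \emph{ring} $A$ has basis $\{1\}\cup\Sigma_1\cup\Sigma_2$. The product of $\sigma,\tau\in\Sigma_1$ is the basis element $\sigma+\tau$ if this lies in $\Sigma_2$. All other products in $A_+$ are zero.
\end{definition}

We grade $A$ by a homomorphism $w\colon L\to2\Z$ that is positive on $\Sigma_1$. We write $A_+^*$ for the dual of the module $A_+$, shifted into positive even degrees.

\subsection{The configuration}\label{secMachine}

Our example describes a head that runs back and forth along a tape of bits and rotates them cyclically. Each bit is spelled with three letters, which is what makes the configuration convex.

Let $L$ be free on $e_{b,1},e_{b,2},e_{b,3},d_{b,1},d_{b,2}$ for $b\in\{0,1\}$, together with $f_L,f_R,g_L,g_R$ and $\kappa$. Set $d_{b,0}=d_{b,3}=0$. The $e$'s and $f$'s have degree $1$, the $d$'s and $g$'s have degree $0$, and $\kappa$ has degree $-2$. For $1\le i\le3$ define
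\begin{align*}
\text{\emph{left letters:}}&\quad\lambda_{b,i}=e_{b,i}+d_{b,i},&&f_L,\quad f_L+g_L;\\
\text{\emph{right letters:}}&\quad\rho_{b,i}=e_{b,i}+d_{b,i-1},&&f_R,\quad f_R+g_R.
\end{align*}
The four letters involving an $f$ are the \emph{markers}. Put $[b]=\sum_i\lambda_{b,i}=\sum_i\rho_{b,i}$.

A \emph{layer} is an element $g\in\{0,g_L,g_R,g_L+g_R\}$. Given a layer $g$ and bits $h,b$, put $b'=h$ if $g=0$ and $b'=b$ otherwise. The \emph{states} are the vectors
\[
s_i=s_i(g,h,b)=\kappa+g+[h]+\sum_{j\le i}(\lambda_{b,j}-\rho_{b',j}),\qquad0\le i\le3.
\]
We call $\kappa+g+[h]$ the \emph{rest state holding} $h$. Both $s_0$ and $s_3$ are rest states. The state $s_3$ holds $b$ if $g=0$, and it holds $h$ otherwise.

Let $\Sigma_1$ be the set of letters and states. Let $\Sigma_2$ consist of all sums of a left letter and a right letter, together with the following \emph{moves}:
\begin{align*}
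\text{\emph{steps:}}&\quad\lambda_{b,i}+s_{i-1}(g,h,b)=\rho_{b',i}+s_i(g,h,b),\qquad 1\le i\le 3;\\
\text{\emph{left bounces:}}&\quad(f_L+g_L)+s=f_L+(s+g_L);\\
\text{\emph{right bounces:}}&\quad(f_R+g_R)+s=f_R+(s+g_R).
\end{align*}
In a bounce, $s$ is any rest state whose layer does not involve $g_L$, respectively $g_R$.

\begin{lemma}\label{lemConvex}
This configuration is convex. The only ways of writing an element of $\Sigma_2$ as a sum of two elements of $\Sigma_1$ are the ones just listed.
\end{lemma}

The proof is in Appendix \ref{secConvex}. Let $A$ be the ring of this configuration. By the lemma,
\[
A=B\ltimes M.
\]
Here $B$ is the tensor product of the square-zero algebras on the left letters and on the right letters, and $M$ is spanned by the states and the moves. The algebra $E(B)$ is the tensor product of two free algebras whose generators anticommute with each other. It has a basis $X_uX_v$, where $u$ is a word in left letters and $v$ is a word in right letters.

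\subsection{The Poincar\'e series}

Let $M''\subset M$ be the span of the moves, and let $\partial$ be the connecting map of \eqref{eqTwoStep}.

\begin{lemma}\label{lemCycles}
The left $E(B)$-module $\ker\partial$ is free, with one generator for each nonempty binary necklace. The generator of the necklace $b_1\cdots b_n$ has homological degree $3n-2$ and internal degree
\[
w(\kappa+f_L+f_R+g_L+g_R)+\sum_jw([b_j]).
\]
\end{lemma}

\begin{proof}
If $\nu=a+s=a'+s'$ is a move, with letters $a,a'$ and states $s,s'$, then
\[
\partial(X_uX_v\otimes\nu^*)=X_uX_vX_a\otimes s^*+X_uX_vX_{a'}\otimes s'^*.
\]
Form the graph whose vertices are the triples $(u,s,v)$ and whose edges are the triples $(u,\nu,v)$, with endpoints given by this formula. Multiply the basis vector $X_uX_v\otimes s^*$ by $(-1)^{\binom{|v|+1}2+|g|}$, where $|g|\in\{0,1,2\}$ is the number of summands in the layer of $s$. After this change, $\partial$ sends each edge to the difference of its endpoints, up to sign. So $\ker\partial$ is the first homology of the graph.

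A letter and a state belong together to at most one move. A vertex $(u,s,v)$ therefore lies on at most two edges, one using the last letter of $u$ and one using the last letter of $v$. Since $|u|+|v|$ is constant along edges, each component is a finite path or a cycle. It remains to list the cycles.

Picture $u$ and $v$ as the parts of a tape to the left and right of a head, with their last letters next to the head. As we follow a component, steps keep the head moving in one direction and bounces reverse it. Three leftward steps from a rest state remove $\lambda_{b,1},\lambda_{b,2},\lambda_{b,3}$ from the left and deposit $\rho_{b',1},\rho_{b',2},\rho_{b',3}$ on the right. In a layer $g\neq0$ the head thus passes over a bit and changes nothing. In layer $0$ it exchanges that bit with the one it holds.

A cycle must contain bounces on both sides. Between a right bounce and the next left bounce, the head crosses a whole number $n-1\ge0$ of bits. So the tape consists of an arbitrary left word, a left marker, $n-1$ bits, a right marker, and an arbitrary right word. For the bounces to be possible, each of $g_L$ and $g_R$ must occur exactly once in the layer and the two markers together. Moves preserve these conditions. Conversely, under these conditions the head never stops, so it travels around a cycle.

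With one of its two orientations, such a cycle runs left in layer $0$, right in layer $g_L$, left in layer $g_L+g_R$, and right in layer $g_R$, and then repeats. Suppose that the head starts at the right marker in layer $0$, holding $h$, with bits $b_1,\dots,b_{n-1}$ ahead of it. These four passes have the effect
\[
(h,b_1,\dots,b_{n-1})\longmapsto(b_{n-1},h,b_1,\dots,b_{n-2}).
\]
Cycles therefore correspond bijectively to triples consisting of a necklace and the two outer words. Left multiplication by $X_uX_v$ prefixes $u$ and $v$ to the outer words, up to sign. This proves freeness. The degrees are read off from any edge of a cycle with empty outer words.
\end{proof}

\begin{lemma}\label{lemDual}
The quotient $P^A_{A_+^*}/P_A$ is a polynomial in $z$ and $t$.
\end{lemma}

\begin{proof}
Apply \eqref{eqTwoStep} to $A_+^*$ and its submodule dual to the span of $\Sigma_1$. Write $E=E(A)$. The kernel of the connecting map consists of the families $(\xi_\sigma)_{\sigma\in\Sigma_1}$ in $E$ such that
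\[
\sum_{\sigma+\tau=\nu}\xi_\sigma X_\tau=0\qquad\text{for all }\nu\in\Sigma_2,
\]
where the sum is over ordered pairs. The quadratic relations of $E$ show that $\xi_\sigma=\zeta X_\sigma$ is a solution for each $\zeta\in E$. We claim that every solution has this form for a unique $\zeta$. The kernel is then a shifted copy of $E$, and \eqref{eqTwoStep} gives the result.

By Lemma \ref{lemGulliksen}(b), $E$ is a free right $E(B)$-module. In particular, right multiplication by $X_a$ is injective for each letter $a$. For a left letter $\lambda$ and a right letter $\rho$ we have $\xi_\lambda X_\rho+\xi_\rho X_\lambda=0$. Comparing monomials gives $\xi_\lambda=\zeta X_\lambda$ and $\xi_\rho=\zeta X_\rho$ for a unique $\zeta$. By injectivity, $\zeta$ depends on neither $\rho$ nor $\lambda$. After subtracting the corresponding solution, we may assume that $\xi_a=0$ for all letters $a$.

Each move $a+s=a'+s'$ now gives $\xi_sX_a+\xi_{s'}X_{a'}=0$. In a bounce, $a$ and $a'$ are distinct letters on the same side, so $EX_a\cap EX_{a'}=0$. Hence $\xi_s=0$ for every rest state. The steps then give $\xi_s=0$ for all states.
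\end{proof}

\begin{proposition}\label{propSeries}
Let $R=A\ltimes(A_+^*\oplus V)$, where $V$ is a finite-dimensional module annihilated by $A_+$. Then $QE(R)$ grows exponentially, and
\[
\frac1{P_R(z,t)}=\pi(z,t)-(1+z^{-1})\,t^{\alpha}\,N\bigl(z^3t^{w([0])},z^3t^{w([1])}\bigr)
\]
for a polynomial $\pi$ and an integer $\alpha$.
\end{proposition}

\begin{proof}
By Lemmas \ref{lemGulliksen}(a) and \ref{lemDual}, $1/P_R-1/P_A$ is a polynomial. So is $1/P_B$. By Lemma \ref{lemGulliksen}(a) and \eqref{eqTwoStep}, $1/P_A$ differs by a polynomial from $-z(1+z)H_{\ker\partial}/P_B$. Lemma \ref{lemCycles} gives
\[
H_{\ker\partial}/P_B=z^{-2}t^\alpha N\bigl(z^3t^{w([0])},z^3t^{w([1])}\bigr),
\]
and the formula follows.

The algebra $E(A)$ is a retract of $E(R)$. By Lemma \ref{lemGulliksen}(c), $QE(A)$ surjects onto $k\otimes_{E(B)}\ker\partial$. This space has at least $2^n/n$ basis elements coming from necklaces of length $n$, and their degrees are bounded by a linear function of $n$.
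\end{proof}

\section{Realization by carries}\label{secCarries}

\subsection{Choosing the units}

We map a convex configuration into $\Z/m$ and use every unit that produces no carry in its products. For large $m$, these units produce a carry in every other product, apart from those forced by the symmetry $a\mapsto-a$.

\begin{proposition}\label{propRealize}
Let $A$ be the ring of a convex configuration. For every sufficiently large $m$ there is a nonempty set $C$ of units of $\Z/m$ with the following property. If $c$ is any sequence whose set of entries is $C$, then
\[
R_c\cong A\ltimes(A_+^*\oplus V)
\]
as graded algebras, where $A_+V=0$ and $A$ is graded by a homomorphism $w$ as above. In particular, $I_c^3=0$.
\end{proposition}

\begin{proof}
Consider the open convex set
\[
\Delta=\{\chi\in\Hom(L,\R)\mid\chi>0\text{ on }\Sigma_1,\ \chi<1\text{ on }\Sigma_2\}.
\]
It contains $s\cdot\deg$ for $0<s<1/2$. Farkas' lemma, applied at the boundary points $0$ and $\frac12\deg$, gives the following for $v\in L\otimes\R$.
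\begin{itemize}
\item[(F1)] If $\chi(v)>0$ on $\Delta$, then $\deg v>0$ and $v$ lies in the cone spanned by $\Sigma_1$.
\item[(F2)] If $\chi(v)<1$ on $\Delta$, then $\deg v\le2$. If equality holds, then $v\in\conv(\Sigma_2)$.
\end{itemize}

Identify $L$ with $\Z^d$, put $\ell=\lfloor m^{1/2d}\rfloor$, and define $\iota\colon L\to\Z/m$ by $\iota(n_1,\dots,n_d)=\sum_jn_j\ell^{j-1}$. For fixed $v\ne0$ and large $m$, this sum is a nonzero integer of size $O(m^{1/2})$. So the order of $\iota(v)$ tends to infinity with $m$. Let $C$ be the set of units $u$ for which $u\iota/m\in\Hom(L,\R/\Z)$ lifts to some $\chi_u\in\Delta$.

We will use the standard evaluation of Ramanujan sums. If $a\in\Z/m$ has order $o$, then the average of $\exp(2\pi i\,ua/m)$ over all units $u$ has absolute value at most $1/\varphi(o)$. It follows that the points $u\iota/m$ equidistribute, and so $C$ is nonempty for large $m$.

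Call a triple $(a_1,a_2,a_3)$ of nonzero elements of $\Z/m$ with sum zero \emph{tight} if
\[
\{ua_1/m\}+\{ua_2/m\}+\{ua_3/m\}=1\qquad\text{for all }u\in C,
\]
where braces denote fractional parts. Then $y^{[a]}y^{[a']}\ne0$ if and only if $(a,a',-a-a')$ is tight. If $\sigma+\tau=\nu\in\Sigma_2$, the triple $(-\iota\nu,\iota\sigma,\iota\tau)$ is tight, with fractional parts $1-\chi_u(\nu)$, $\chi_u(\sigma)$ and $\chi_u(\tau)$.

We claim that for large $m$ these triples and their permutations are the only tight ones. The proposition follows from this. Indeed, the elements $\pm\iota(v)$ for $v\in\Sigma_1\cup\Sigma_2$ are distinct for large $m$. The $y^{[\iota v]}$ span $A_+$, the $y^{[-\iota v]}$ span $A_+^*$, and the remaining basis elements span $V$. By (C3), the grading is given by $w=2m\sum_i\chi_{c_i}$.

Suppose that the claim fails for a sequence of $m$ tending to infinity, and choose an offending triple for each of them.

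\smallskip
\emph{Step 1: passage to a limit.} Extend $\iota$ to $L\oplus\Z^3$ by sending the new basis vectors $\hat a_j$ to $a_j$. Pass to a subsequence along which the order of the image of each vector is eventually constant or tends to infinity. The vectors of the first kind form a saturated subgroup $\Lambda$ with $\Lambda\cap L=0$. So the annihilator $\Lambda^\perp\subset\Hom(L\oplus\Z^3,\R/\Z)$ is a torus that surjects onto $\Hom(L,\R/\Z)$.

Passing to a further subsequence, the uniform measures on the points $u\iota/m$, for $u$ a unit, converge. The Fourier coefficients of the limit vanish outside $\Lambda$. Its support $Y$ is therefore a nonempty union of cosets of $\Lambda^\perp$, and $Y=-Y$. Each point of $Y$ is a limit of points $u\iota/m$. This has two consequences.
\begin{itemize}
\item[(Y1)] If the image of a vector of $\Lambda$ has eventual order $o$, then the value of that vector at each point of $Y$ has order $o$.
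\item[(Y2)] If a point of $Y$ lies over the image of $\Delta$ and its values on $\hat a_1,\hat a_2,\hat a_3$ are nonzero, then their fractional parts add up to $1$.
\end{itemize}
By (Y1), no $\hat a_j$ vanishes identically on a coset in $Y$.

\smallskip
\emph{Step 2: the fractional parts are affine.} The universal cover of a coset in $Y$ is an affine space. Choose any affine lift of its projection to $\Hom(L,\R/\Z)$, and let $U$ be the preimage of $\Delta$ under this lift. Lift the values on the $\hat a_j$ to affine functions $F_j$. Their sum is a constant integer.

Suppose that some $F_j$ takes an integer value in $U$. It then does so along a hyperplane. At a generic point of this hyperplane in $U$, either one or all three of the $F_j$ are integers. The fractional part of each of those jumps by $\pm1$ across the hyperplane, since none of the $F_j$ is a constant integer. The total jump is odd, which contradicts (Y2).

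So each $\{F_j\}$ is an affine function on the convex set $U$ with values in $(0,1)$. Being bounded, it is constant on the fibers of $U\to\Delta$. Hence there are $v_j\in L\otimes\Q$ with $\hat a_j-v_j\in\Lambda\otimes\Q$, and $v_1+v_2+v_3=0$.

Let $Y_0\subset(\R/\Z)^3$ be the fiber of $Y$ over $0$. It is nonempty and symmetric, and it is invariant under translation by the group
\[
\Phi=\{(n(v_1),n(v_2),n(v_3))\mid n\in\Hom(L,\Z)\}\subset(\R/\Z)^3.
\]
By what we have just shown, each $\beta\in Y_0$ has a representative $(\beta_1,\beta_2,\beta_3)\in[0,1]^3$ such that
\begin{equation}\label{eqSheet}
\beta_1+\beta_2+\beta_3=1,\qquad0<\beta_j+\chi(v_j)<1\quad\text{for all }\chi\in\Delta.
\end{equation}

\smallskip
\emph{Step 3: $0\in Y_0$.} Take $\beta\in Y_0$. Its three coordinates cannot all lie in $(0,1)$, since those of $-\beta$ would then add up to $2$. So some $\beta_j=0$, and $\deg v_j>0$ by (F1). After renumbering we may therefore assume that $\deg v_1<0$. Let $n_1$ be the order of $v_1$ modulo $L$, and put $v=-n_1v_1\in L$, so that $\deg v\ge1$.

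The first coordinates of the points of $Y_0$ form a symmetric union of cosets of $n_1^{-1}\Z/\Z$. If none of them is zero, then some $\beta$ has $0<\beta_1\le1/(2n_1)$. By \eqref{eqSheet}, $\chi(2v)<1$ on $\Delta$, so $2v\in\conv(\Sigma_2)$ by (F2). Then $v\in\Sigma_1$ by (C1) and $2v\in\Sigma_2$ by (C2), contrary to (C3).

Thus some $\beta\in Y_0$ has $\beta_1\in\{0,1\}$. Since $\deg v_1<0$, its representative is $(1,0,0)$. We conclude that $0\in Y_0$, that $\Phi\subseteq Y_0$, and that $v_2$ and $v_3$ are positive on $\Delta$.

\smallskip
\emph{Step 4: conclusion.} By \eqref{eqSheet}, every $\beta\in Y_0$ now has $\beta_2+\beta_3<1$. Applying this to both $\beta$ and $-\beta$ shows that $\beta_2=0$ or $\beta_3=0$. A group is not a union of two proper subgroups, so we may assume that the third coordinate vanishes on $\Phi$. This means that $v_3\in L$.

Let $n_2$ be the order of $v_2$ modulo $L$. Some element of $\Phi$ has $\beta_2=1-1/n_2$, and therefore $\beta_1=1/n_2$. Hence $\chi(v_2+v_3)<1/n_2$ on $\Delta$. By (F1) and (F2),
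\[
\frac1{n_2}+1\le\deg v_2+\deg v_3\le\frac2{n_2}.
\]
So $n_2=1$ and both degrees are $1$. Now $v_2,v_3\in\Sigma_1$ by (F1) and (C1), and $v_2+v_3\in\Sigma_2$ by (F2) and (C2).

Finally, $\hat a_j-v_j\in\Lambda$ and $0\in Y$. By (Y1), $a_j=\iota(v_j)$ for all large $m$ in the subsequence. This contradicts the choice of the triples.
\end{proof}

\subsection{Proofs of the main theorems}

For positive integers $a$ and $b$, the series $N(t^a,t^b)$ is transcendental over $\Q(t)$. To see this, let $t_0\in(0,1)$ satisfy $t_0^a+t_0^b=1$. The terms with $d\ge2$ add up to a function that is analytic for $|t|<t_0^{1/2}$. So the series tends to infinity logarithmically as $t$ increases to $t_0$. An algebraic function has a Puiseux expansion at $t_0$ and cannot do this.

For large $m$, apply Proposition \ref{propRealize} to the configuration of Section \ref{secMachine}. Let $c(m)$ be a sequence in which each element of $C$ occurs $4m$ times.

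\begin{theorem}\label{mainthm}
Let $q=p^f$ be a sufficiently large prime power, and let $G=G_{c(q-1)}$. Then $QH_*(\Omega\BGp;\F_p)$ grows exponentially. If $q=p$, then
\[
1/P_G(t)=u(t)+v(t)N(t^a,t^b)
\]
with $a,b>0$ and with rational functions $u$ and $v\ne0$, and $P_G(t)$ is transcendental.
\end{theorem}

\begin{proof}
The sequence $c=c(q-1)$ satisfies the hypotheses of Theorem \ref{thmFormula}, and $R_c$ is a ring of the kind considered in Proposition \ref{propSeries}. The two statements follow from parts (a) and (b) of that theorem. The exponents are $a=w([0])-3$ and $b=w([1])-3$. They are positive because $w\ge2$ on each letter.
\end{proof}

Every prime has arbitrarily large powers, so Theorem \ref{mainone} follows.

\begin{theorem}\label{toricthm}
Let $k$ be any field, let $m$ be sufficiently large, and let $S=S_{c(m)}$. Then $\sum_s\dim\Tor_s^S(k,k)z^s$ is transcendental.
\end{theorem}

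\begin{proof}
The ring $S$ is free over $k[y_1^m,\dots,y_r^m]$. The elements $y_i^m$ are minimal generators of $S$, because each $y^{[a]}$ involves every variable. By Nagata's change of rings formula \cite[Section 3.3]{Avramov}, the series equals $(1+z)^rP_{R_{c(m)}}(z,1)$. This is transcendental by Proposition \ref{propSeries}.
\end{proof}

The exponents of the monomials in $S$ form the intersection of $\mathbb N^r$ with a subgroup of finite index in $\Z^r$. So $S$ is normal and simplicial. If $k$ contains a primitive $m$th root of unity, then $S$ is the ring of invariants of the group of diagonal matrices $(t_i)$ with $t_i^m=1$ and $\prod_it_i^{c_i}=1$. This gives Theorem \ref{maintwo}.

\appendix

\section{Convexity of the configuration}\label{secConvex}

We prove Lemma \ref{lemConvex} using the following observation. Suppose that a lattice point is a convex combination of certain lattice points, with positive coefficients. If an integral linear functional takes at most two consecutive values on those points, then it is constant on them. In particular, the convex hull of a set of vectors with coordinates in $\{0,1\}$ contains no further lattice points.

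We call the projection of a vector to the span of the $e_{b,i}$ its \emph{$e$-part}. We write $\epsilon_j$ for the sum of the coefficients of $e_{0,j}$ and $e_{1,j}$. There are two kinds of states.
\begin{itemize}
\item[(S1)] The states $\kappa+g+[h]+d_{b,i}$, with $b=h$ if $g=0$. These include the rest states. Their $e$-part is $e_{h,1}+e_{h,2}+e_{h,3}$.
\item[(S2)] The states $s_i(0,h,b)$ with $b\ne h$ and $i\in\{1,2\}$. Such a state has $e$-part $\sum_{j\le i}e_{b,j}+\sum_{j>i}e_{h,j}$, and no other state has this $e$-part.
\end{itemize}
Each $\epsilon_j$ equals $1$ on every state.

\begin{proof}[Proof of Lemma \ref{lemConvex}]
\emph{Condition} (C1). By the observation applied to the $\kappa$-coordinate, a lattice point of $\conv(\Sigma_1)$ is a combination of letters only or of states only. Letters have coordinates in $\{0,1\}$. On states, the $g$- and $e$-coordinates lie in $\{0,1\}$, so the states involved have the same layer and the same $e$-part. By (S1) and (S2), each $d$-coordinate then takes at most two consecutive values on them. Hence only one state is involved.

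\emph{Sums of two letters.} The linear relations among the letters are spanned by the two relations $\sum_i\lambda_{b,i}=\sum_i\rho_{b,i}$. Every nonzero relation thus has at least three negative coefficients. It follows that a sum of two letters is a nonnegative real combination of letters in only one way. If such a sum lies in $\conv(\Sigma_2)$, the $\kappa$-coordinate shows that it is a convex combination of sums of a left and a right letter. So it is itself such a sum, and its decomposition is unique.

\emph{Conditions} (C2) \emph{and} (C3). The $\kappa$-coordinate is at most $1$ on $\Sigma_2$, so no sum of two states lies in $\conv(\Sigma_2)$. If the sum of a letter and a state lies there, it is a convex combination of moves. We show that only one move is involved.

The $f$-coordinates separate steps, left bounces and right bounces. Bounces have coordinates in $\{0,1\}$. The step with data $(g,h,b,i)$ has $e$-part
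\[
e_{b,i}+\sum_je_{h,j}\quad(g\ne0),\qquad\qquad\sum_{j\le i}e_{b,j}+\sum_{j\ge i}e_{h,j}\quad(g=0).
\]
The $g$-coordinates fix the layer. The functional $\epsilon_j$ is $2$ for $j=i$ and $1$ otherwise, so these functionals fix $i$. The $e$-coordinates in the positions $j\ne i$ lie in $\{0,1\}$ and fix at least one of $h$ and $b$. The $e$-coordinates in position $i$ then take at most two consecutive values and fix the other. This proves (C2), and (C3) is now clear.

\emph{Decompositions of a move.} Let $\nu=a+s$ be a move, with $a$ a letter and $s$ a state. If $\nu$ is a bounce, then $a$ is one of the two markers on that side, and both decompositions are listed.

Let $\nu$ be the step with data $(g,h,b,i)$. Its $e$-part forces $a$ to be one of $\lambda_{b,i}$, $\rho_{b,i}$, $\lambda_{h,i}$, $\rho_{h,i}$. If $b=h$ we are done, so assume that $b\ne h$. For $g\ne0$, subtracting either of the last two letters leaves an $e$-part that involves both bits. No state in a nonzero layer has such an $e$-part. For $g=0$, the two unlisted candidates are
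\[
\nu-\rho_{b,i}=s_{i-1}+(d_{b,i}-d_{b,i-1}),\qquad\nu-\lambda_{h,i}=s_i-(d_{h,i}-d_{h,i-1}).
\]
By (S2), the first can be a state only if $i=1$, and the second only if $i=3$. In these cases they equal $\kappa+[h]+d_{b,1}$ and $\kappa+[b]+d_{h,2}$. By (S1), neither is a state.
\end{proof}

\end{document}
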